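\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}

\title{The oracle complexity of convex optimization\\ under local smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive first-order methods only need a locally Lipschitz gradient, yet their guarantees are usually stated in terms of its largest modulus on a set containing the iterates. We determine how much can be gained from local smoothness. Suppose that the local modulus at $x$ is at most $L(f(x)-\min f,\|\nabla f(x)\|)$, where $L$ is nondecreasing, grows arbitrarily in its first argument, and grows at most linearly in the second. For every such $L$ we give a formula for the deterministic oracle complexity of convex minimization, with matching upper and lower bounds. The complexity depends on a weighted average of the local moduli, concentrated near the solution. The upper bound comes from an accelerated proximal gradient method that does not know $L$. With a warm start that uses only a bound on the distance to a solution, this method is optimal for all $L$ at once. As a special case, we settle the complexity of convex $(L_0,L_1)$-smooth minimization.
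\end{abstract}

\section{Introduction}

Adaptive methods rest on the premise that the curvature met by the iterates matters more than its worst-case value. For convex problems, Malitsky and Mishchenko \cite{MM} and Latafat, Themelis, Stella and Patrinos \cite{LTSP} showed that stepsizes computed from the last two gradients suffice whenever $\nabla f$ is locally Lipschitz. Accelerated methods in the same spirit have followed \cite{LL,SM,BK}. In terms of the problem data, however, the general guarantees involve one number, a Lipschitz modulus on a set containing all iterates. They do not say how much a method can profit when the local modulus varies.

We answer this question using a description of smoothness that records the variation. A \emph{profile} is a continuous function $L:\R_+^2\to\R_{++}$ that is nondecreasing in each argument and such that $L(\delta,s)/s$ is nonincreasing in $s>0$. A convex function $f$ \emph{has profile} $L$ if
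\begin{equation}\label{eq:profile}
\lip\nabla f(x)\le L\bigl(f(x)-\min f,\ \|\nabla f(x)\|\bigr)\qquad\text{for all }x,
\end{equation}
where $\lip$ is the local Lipschitz modulus. Every convex function with a locally Lipschitz gradient and a nonempty bounded solution set has a profile, even one that does not depend on $s$. Profiles also cover $(L_0,L_1)$-smoothness, $L=L_0+L_1s$ \cite{ZHSJ}, the condition $L=H_0+H_1\delta$ \cite{AIL}, and models with one global and one local constant \cite{FMSV}.

Let $R$ and $\Delta$ bound the initial distance to a solution and the initial gap. We prove that the number of oracle calls needed for accuracy $\varepsilon$ is
\begin{equation}\label{eq:main}
\inf_{r>0}\left\{\frac{R^2}{r^2}+r^2\int_\varepsilon^{\min\{\Delta,\,\omega(r)\}}\frac{L(\delta,\delta/r)}{\delta^2}\,d\delta\right\},
\end{equation}
up to absolute constant factors in the count and in $\Delta$, and an additive constant. Here $\omega$ solves $\omega''=L(\omega,\omega')$ with $\omega(0)=\omega'(0)=0$. If $L$ does not depend on $s$ and the truncation at $\omega(r)$ is inactive, \eqref{eq:main} is of order
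\begin{equation}\label{eq:level}
R\,\sqrt{\int_\varepsilon^\Delta\frac{L(\delta)}{\delta^2}\,d\delta}.
\end{equation}
This is the classical bound $R\sqrt{L/\varepsilon}$ \cite{NY,Nes}, with $L$ replaced by its integral against the probability density $\varepsilon\delta^{-2}$ on $[\varepsilon,\infty)$.

The closest earlier results are upper bounds for particular profiles. Acceleration under gradient-dependent smoothness was studied in \cite{LQTRJ,GTC}. For $(L_0,L_1)$-smooth functions, Vankov et al.\ \cite{VRNSS} obtained $O(\sqrt{L_0R^2/\varepsilon}+\lceil(L_1R)^{2/3}\rceil\log(\Delta/\varepsilon))$ iterations, each with an exact one-dimensional minimization. The methods of \cite{Tyu,BK} avoid that minimization, but their bounds are at least linear in $L_1R$. Tyurin \cite{Tyu} showed that the classical rate is recovered for sufficiently small $\varepsilon$. Li, Zhou and He \cite{LZH} analyze an adaptive accelerated method under a condition with a constant and a gap-dependent term. The exponent $2/3$ also arises for ball optimization oracles \cite{Ball}. We know of no earlier upper bound of the form \eqref{eq:main} or \eqref{eq:level}, and of no lower bound for general profiles.

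\subsection{Contributions}
\begin{enumerate}[leftmargin=*]
\item We propose an accelerated proximal gradient method that adapts two parameters, a momentum weight and a trust radius. It needs no knowledge of $L$, $R$ or $\varepsilon$. Up to additive logarithms, it attains \eqref{eq:main} without the truncation, for every profile of $f$ at once. It also attains \eqref{eq:level} on the composite problems of \cite[\S2]{LTSP} (Theorem~\ref{thm:upper}). Unlike the method of \cite{LTSP}, it evaluates function values and may reject steps. Rejected steps are included in all counts.
\item We show that \eqref{eq:main} is the deterministic oracle complexity for every profile (Theorem~\ref{thm:main}). A single method that knows only $R$ attains it.
\item We deduce the complexity of convex $(L_0,L_1)$-smooth minimization (Corollary~\ref{cor:L0L1}). For all $\varepsilon\le L_0/L_1^2$ it is $\Theta(1+\sqrt{L_0R^2/\varepsilon})$, with no additional term in $L_1$ or $\Delta$. For larger $\varepsilon$, the term $(L_1R)^{2/3}\log(\Delta/\varepsilon)$ of \cite{VRNSS} is replaced by $\min\{L_1R,(L_1R\log(\Delta/\varepsilon))^{2/3}\}$.
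\end{enumerate}

\subsection{Organization}
Section~\ref{sec:alg} presents and analyzes the method. Section~\ref{sec:complexity} contains the complexity theorem, whose lower bound is proved in Appendix~\ref{app}. Section~\ref{sec:concl} lists what remains open.

\subsection{Notation}
Norms are Euclidean, $B(x,r)$ is a closed ball, $\mathbf 1$ is the vector of ones, and $[t]_+=\max\{t,0\}$. We write
\[
\lip\nabla f(x)=\limsup_{x',x''\to x,\ x'\ne x''}\frac{\|\nabla f(x')-\nabla f(x'')\|}{\|x'-x''\|}
\]
and $\prox_{ag}(z)=\arg\min_u\{ag(u)+\frac12\|u-z\|^2\}$. The constants in $O$, $\Theta$ and $\asymp$ are absolute. Every profile satisfies
\begin{equation}\label{eq:sub}
L(\delta,cs)\le\max\{1,c\}L(\delta,s),\qquad cL(\delta,s)\le\max\{1,c\}L(\delta,cs)\qquad(c\ge0).
\end{equation}

\section{Adaptive accelerated proximal gradient method}\label{sec:alg}

We consider the minimization of $\varphi=f+g$ over $\R^n$.

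\begin{assumption}\label{ass:basic}
The function $f:\R^n\to\R$ is convex with locally Lipschitz gradient, $g$ is proper, lower semicontinuous and convex, and $\varphi$ has a minimizer $x^\star$.
\end{assumption}

\begin{algorithm}\label{alg}
Choose $x^0\in\dom g$ and $A_0,\tau_0>0$. Set $y^0=z^0=x^0$ and $\theta_0=\frac12$. For $k=0,1,\dots$ do the following, keeping unchanged whatever is not updated.
\begin{enumerate}[leftmargin=*]
\item Let $x^k=(1-\theta_k)y^k+\theta_kz^k$ and $\psi_k(u)=f(x^k)+\ip{\nabla f(x^k)}{u-x^k}+g(u)$.
\item Let $a_k$ be the first of the numbers $\theta_kA_k,\frac12\theta_kA_k,\frac14\theta_kA_k,\dots$ for which
\[
\hat z^k=\prox_{a_kg}\bigl(z^k-a_k\nabla f(x^k)\bigr)\quad\text{satisfies}\quad\|\hat z^k-z^k\|\le\tau_k .
\]
Call the iteration \emph{full} if $a_k=\theta_kA_k$, and \emph{clipped} otherwise.
\item Let $w^k=(1-\theta_k)y^k+\theta_k\hat z^k$, and let $\hat y^k$ minimize $\varphi$ over $\{y^k,w^k\}$.
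\item \emph{Accept} the iteration if
\begin{equation}\label{eq:test}
\varphi(y^k)-\varphi(\hat y^k)\ge\theta_k\Bigl(\varphi(y^k)-\psi_k(\hat z^k)-\tfrac1{4a_k}\|\hat z^k-z^k\|^2\Bigr).
\end{equation}
In that case set $(y^{k+1},z^{k+1},A_{k+1})=(\hat y^k,\hat z^k,A_k+\frac12a_k)$. Also set $\theta_{k+1}=\min\{2\theta_k,\frac12\}$ if the iteration is full, and $\tau_{k+1}=2\tau_k$ if it is clipped.
\item Otherwise \emph{reject} it, and set $\theta_{k+1}=\frac12\theta_k$ and $\tau_{k+1}=\frac12\tau_k$.
\end{enumerate}
\end{algorithm}

\subsection{Algorithmic overview}
The three sequences follow the accelerated scheme of \cite{AT}. Reducing the weight $a_k$ after the gradient has been seen is an idea from \cite{CHJJS}. Two further features matter for our bounds.

First, $\theta_k$ and $\tau_k$ are decreased together, but only the one that limited the step is increased. We show that a rejection forces one of them to exceed its ideal value. The rejection can then be charged to an earlier successful step, without the method knowing which parameter was too large.

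Second, the test \eqref{eq:test} holds whenever $\psi_k(\hat z^k)\ge\varphi(y^k)$, however large the curvature is at $x^k$. When $\theta_k\tau_k$ is small, this covers the queries that fall well outside the current sublevel set. Hence curvature at higher levels stops mattering once those levels have been passed.

\subsubsection*{Initialization and practical considerations}
An iteration evaluates $\nabla f$ once and $f$ twice. Step~2 calls only $\prox_{ag}$, and is explicit when $g\equiv0$. We do not count these proximal calls. Step~2 terminates because $\hat z^k\to z^k\in\dom g$ as $a_k\to0$. Halving $a_k$ at most halves $\|\hat z^k-z^k\|$ \cite[Thm.~10.9]{Beck}, so
\begin{equation}\label{eq:clip}
\|\hat z^k-z^k\|\ge\tfrac12\tau_k\qquad\text{in every clipped iteration.}
\end{equation}
In this section, $\Delta=\varphi(x^0)-\min\varphi>0$, and $R$ is any number with
\begin{equation}\label{eq:R}
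R^2\ge\|x^0-x^\star\|^2+2A_0\Delta .
\end{equation}
Small values of $A_0$ and $\tau_0$ cost only additive logarithms. If $g\equiv0$ and $A_0=\tau_0/\|\nabla f(x^0)\|$, one may take $R=\|x^0-x^\star\|+\tau_0$.

\subsection{Preliminary lemmas}
Moving an affine function from $f$ to $g$, or adding a constant to $\varphi$, does not change the iterates. For the analysis we therefore subtract from $f$ its tangent at $x^\star$, and normalize so that
\[
f\ge0,\qquad g\ge0,\qquad f(x^\star)=g(x^\star)=0 .
\]
If $g\equiv0$, this only subtracts $\min f$. The next assumption refers to the normalized $f$. It always holds with a constant $L$, so it only names a profile.

\begin{assumption}\label{ass:profile}
$L$ is a profile with $\lip\nabla f(x)\le L(f(x),\|\nabla f(x)\|)$ on $B(x^\star,2R)$. Unless $g\equiv0$, it does not depend on its second argument.
\end{assumption}

Both assumptions are in force for the rest of the section.

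\begin{lemma}\label{lem:descent}
The values $\varphi(y^k)$ are nonincreasing, $x^k,y^k,z^k\in B(x^\star,R)$, and $A_k\varphi(y^k)\le R^2/2$. Moreover, with sums over the accepted iterations $i<k$,
\begin{align}
\sum\Bigl(\tfrac14\|z^{i+1}-z^i\|^2+\tfrac12a_i\varphi(y^i)\Bigr)&\le\tfrac12R^2,\label{eq:budget}\\
\sum\|z^{i+1}-z^i\|^2&\le12A_k\Delta.\label{eq:budget0}
\end{align}
\end{lemma}
\begin{proof}
Monotonicity holds by step~3. Let $i$ be accepted. The point $z^{i+1}$ minimizes $a_i\psi_i+\frac12\|\cdot-z^i\|^2$, and $\psi_i\le\varphi$. So for every $u$,
\[
\tfrac12\|z^{i+1}-u\|^2+\tfrac12\|z^{i+1}-z^i\|^2\le\tfrac12\|z^i-u\|^2+a_i\bigl(\varphi(u)-\psi_i(z^{i+1})\bigr).
\]
Using \eqref{eq:test} and $a_i/\theta_i\le A_i$, we obtain
\begin{multline}\label{eq:step}
\tfrac12\|z^{i+1}-u\|^2+\tfrac14\|z^{i+1}-z^i\|^2\\
\le\tfrac12\|z^i-u\|^2+a_i\bigl(\varphi(u)-\varphi(y^i)\bigr)+A_i\bigl(\varphi(y^i)-\varphi(y^{i+1})\bigr).
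\end{multline}
Take $u=x^\star$ and $U_i=A_i\varphi(y^i)+\frac12\|z^i-x^\star\|^2$. Then $U_i-U_{i+1}$ is at least the $i$-th term in \eqref{eq:budget}, and $U_0\le R^2/2$. This proves \eqref{eq:budget} and the bounds on $A_k\varphi(y^k)$ and $z^k$. The points $x^k,y^k$ are convex combinations of $z^0,\dots,z^k$.

Finally, take $u=x^0$ and sum \eqref{eq:step}. The last two terms contribute at most $\Delta\sum a_i\le2A_k\Delta$ and $A_k\Delta$. This gives \eqref{eq:budget0}.
\end{proof}

The next lemma gives a ball on which $f$ is controlled. Its radius does not shrink when the gradient is large.

\begin{lemma}\label{lem:ball}
Let $\delta,\sigma>0$ and $0<d\le R$ satisfy $\sigma d\le\delta$ and $dL(4\delta,\sigma)\le\sigma/4$. Let $u\in B(x^\star,R)$ with $f(u)\le\delta$, and put $s=\max\{\sigma,\|\nabla f(u)\|\}$. Then $sd\le2\delta$, and on $B(u,d)$ one has $f\le4\delta$ and $\lip\nabla f\le L(4\delta,2s)$.
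\end{lemma}
\begin{proof}
For a unit vector $e$, let $t_e$ be the largest $t\le d$ such that $f\le4\delta$ and $\|\nabla f\|\le2s$ on $[u,u+te]$. By \eqref{eq:sub}, on this segment $\lip\nabla f\le L(4\delta,2s)\le s/(2d)$, and so $\|\nabla f-\nabla f(u)\|\le s/2$. Thus $t_e<d$ is possible only if $f(u+t_ee)=4\delta$.

If $s>\sigma$, take $e=-\nabla f(u)/s$. Then $f$ decreases at rate at least $s/2$ on the segment, so $t_e=d$, and $f\ge0$ gives $sd\le2\delta$. If $s=\sigma$, this bound holds by assumption. For any $e$ with $t_e<d$ we would now have $f(u+t_ee)\le\delta+\frac32st_e<4\delta$. Hence $t_e=d$ for all $e$.
\end{proof}

\begin{lemma}\label{lem:accept}
Let $0<r\le R$ and $\delta>0$ with $\delta\ge\varphi(y^k)$. Put $\bar L=L(16\delta,\delta/r)$ and $\nu=1+r^2\bar L/\delta$. Iteration $k$ is accepted whenever
\[
\theta_k\tau_k\le\frac r{8\nu}\qquad\text{and}\qquad\theta_k^2A_k\bar L\le\frac14 .
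\]
\end{lemma}
\begin{proof}
We drop the index $k$. Put $\sigma=\delta/r$ and $d=r/(4\nu)$. Then $\sigma d\le\delta$, $d\bar L\le\sigma/4$ and $\theta\tau\le d/2$. In particular, Lemma~\ref{lem:ball} applies at both levels $\delta$ and $4\delta$. We may assume $\psi(\hat z)<\varphi(y)$, since otherwise \eqref{eq:test} is trivial.

We first bound $f(x)$. Let $l$ be the tangent of $f$ at $x$, and let $e$ be a unit vector with $\ip{\nabla f(x)}e=\|\nabla f(x)\|$. Since $g\ge0$, we have $l(\hat z)\le\psi(\hat z)<\delta$. Lemma~\ref{lem:ball} at $y$ gives $l(y+de)\le f(y+de)\le4\delta$. Therefore
\begin{align*}
4\delta&\ge(1-\theta)\,l(y+de)+\theta\,l(\hat z)\\
&=f(x)+(1-\theta)d\|\nabla f(x)\|+\theta\ip{\nabla f(x)}{\hat z-z}\ \ge\ f(x),
\end{align*}
because $(1-\theta)d\ge d/2\ge\theta\tau$.

Now apply Lemma~\ref{lem:ball} at $x$ with level $4\delta$. With $s=\max\{\sigma,\|\nabla f(x)\|\}$, the gradient is Lipschitz with modulus $M=L(16\delta,2s)$ on $B(x,d)$. This ball contains $w=x+\theta(\hat z-z)$. By convexity of $\psi$,
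\[
\varphi(w)\le\psi(w)+\tfrac M2\|w-x\|^2\le(1-\theta)\varphi(y)+\theta\psi(\hat z)+\tfrac M2\theta^2\|\hat z-z\|^2 .
\]
So \eqref{eq:test} holds if $a\theta M\le\frac12$. If $s=\sigma$, or if $L$ does not depend on its second argument, then $M\le2\bar L$ and $a\theta M\le2\theta^2A\bar L\le\frac12$. Otherwise $g\equiv0$ and $as=\|\hat z-z\|\le\tau$. Then $M\le2s\bar L/\sigma$ gives $a\theta M\le2\theta\tau\bar L/\sigma\le\frac14$.
\end{proof}

\subsection{Convergence results}

\begin{theorem}\label{thm:upper}
Let $0<\varepsilon<\Delta$ and $E=\log\frac{R^2}{A_0\varepsilon}+|\log\frac R{\tau_0}|$. Algorithm~\ref{alg} reaches $\varphi(y^k)-\min\varphi\le\varepsilon$ within
\[
O\left(\inf_{0<r\le R}\left\{\frac{R^2}{r^2}+r^2\int_\varepsilon^{32\Delta}\frac{L(\delta,\delta/r)}{\delta^2}\,d\delta\right\}+E\right)
\]
iterations. If $L$ does not depend on $s$, this is $O\bigl(R\,(\int_\varepsilon^{32\Delta}L(\delta)\delta^{-2}d\delta)^{1/2}+E\bigr)$.
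\end{theorem}
\begin{proof}
Fix $r\in(0,R]$ and $K$ with $\varphi(y^K)>\varepsilon$. By \eqref{eq:R} and Lemma~\ref{lem:descent}, $E\ge\log(2\Delta/\varepsilon)$ and $E\ge\log(A_K/A_0)$. For the indices $j=0,\dots,J$ with $D_j:=2^{-j}\Delta>\varepsilon$, define
\[
\bar L_j=L(16D_j,D_j/r),\qquad\nu_j=1+\frac{r^2\bar L_j}{D_j},\qquad\bar A_j=\frac{r^2\nu_j}{D_j}.
\]
Then $D_j\nu_j$ is nonincreasing in $j$, and $\bar A_{j+1}\le4\bar A_j$. Monotonicity of $L$ on $[16D_j,32D_j]$ gives
\begin{equation}\label{eq:sum}
\sum_j\nu_j\le J+1+32r^2\int_\varepsilon^{32\Delta}\frac{L(\delta,\delta/r)}{\delta^2}\,d\delta .
\end{equation}
Since $J+1=O(E)$, it suffices to prove $K=O(Q)$, where $Q=R^2/r^2+\sum_j\nu_j+E$.

We define thresholds $r_k$ and $\vartheta_k$ for $k\le K$. If $A_k<\bar A_0$, call $k$ \emph{early} and set
\[
u_k=(A_k/\bar A_0)^{1/3},\qquad r_k=u_kr,\qquad\vartheta_k=\frac1{8u_k\nu_0}.
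\]
Otherwise, let $j=j(k)$ be the largest index with $\varphi(y^k)\le D_j$ and $A_k\ge\bar A_j$, and set
\[
r_k=r,\qquad\vartheta_k=\frac r{8\sqrt{A_kD_j\nu_j}}\le\frac1{8\nu_j}.
\]
The index $j(k)$ is nondecreasing, and the two definitions agree when $A_k=\bar A_0$ and $j=0$. Hence both $r_k$ and $\vartheta_k\sqrt{A_k}$ are nondecreasing.

\medskip\noindent\emph{Claim 1: a rejected iteration has $\tau_k>r_k$ or $\theta_k>\vartheta_k$.}

Let $j=0$ if $k$ is early, and $j=j(k)$ otherwise. In both cases the definitions give
\[
\vartheta_kr_k\le\frac r{8\nu_j}\qquad\text{and}\qquad\vartheta_k^2A_k\bar L_j\le\frac{r^2\bar L_j}{64D_j\nu_j}\le\frac1{64}.
\]
The claim follows from Lemma~\ref{lem:accept} with $\delta=D_j$.

\medskip
Call an accepted iteration \emph{large} if it is clipped with $\tau_k>r_k/4$, or full with $\theta_k>\vartheta_k/4$.

\medskip\noindent\emph{Claim 2: there are $O(Q)$ large iterations $k<K$.}

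Suppose first that $k$ is not early, and let $j=j(k)$. By maximality of $j$, either $\varphi(y^k)>D_j/2$ or $A_k<4\bar A_j$. There are three cases.
\begin{itemize}[leftmargin=*]
\item If $k$ is clipped, then $\|z^{k+1}-z^k\|\ge r/8$ by \eqref{eq:clip}.
\item If $k$ is full and $\varphi(y^k)>D_j/2$, then $a_k\varphi(y^k)\ge\frac18\vartheta_kA_kD_j=\frac r{64}\sqrt{A_kD_j/\nu_j}\ge\frac{r^2}{64}$.
\item If $k$ is full and $A_k<4\bar A_j$, then $\theta_k>\frac1{64\nu_j}$, so $A_{k+1}\ge(1+\frac1{128\nu_j})A_k$.
\end{itemize}
By \eqref{eq:budget}, the first two cases occur $O(R^2/r^2)$ times. The third occurs $O(\nu_j)$ times for each $j$, since it requires $A_k\in[\bar A_j,4\bar A_j)$.

Next, group the early iterations by the interval $[u,2u)$ that contains $u_k$, where $u\in\{\frac12,\frac14,\dots\}$. Within a group, $A_k$ varies by a factor of at most $8$, and only $O(E)$ groups are nonempty. A large full iteration has $\theta_k>1/(64u\nu_0)$, so a group contains $O(1+u\nu_0)$ of them. A large clipped iteration has $\|z^{k+1}-z^k\|\ge ur/8$. Since $A_{k+1}\Delta\le\frac54A_k\Delta\le10u^3r^2\nu_0$, \eqref{eq:budget0} allows only $O(u\nu_0)$ of these in a group. Summing over the groups gives $O(\nu_0+E)$.

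\medskip\noindent\emph{Claim 3: there are $O(Q)$ rejected iterations $k<K$.}

Let $V_k=[\log_2(2\tau_k/r_k)]_++[\log_2(2\theta_k/\vartheta_k)]_+$. A rejection leaves the thresholds unchanged, so by Claim~1 it decreases $V_k$ by at least $1$. In an accepted iteration, doubling a parameter increases $V_k$ only if the iteration is large, and then by at most $1$. The subsequent change of thresholds adds at most $\frac12\log_2(A_{k+1}/A_k)$, and these terms sum to $O(E)$. Finally,
\[
\frac r{r_0}\le\max\Bigl\{1,\frac{\bar A_0}{A_0}\Bigr\}\le\frac{\nu_0R^2}{A_0\varepsilon}\qquad\text{and}\qquad\frac1{\vartheta_0}\le\frac{8\nu_0R}r ,
\]
so $V_0=O(E+\log(\nu_0R/r))=O(Q)$. Since $V_K\ge0$, the claim follows from Claim~2.

\medskip
It remains to count the accepted iterations. Let $m$ be the number of rejections. Each $\theta_k$ is a power of two and at most $\theta_0$, so at most $m$ accepted full iterations have $\theta_k<\frac12$. Those with $\theta_k=\frac12$ multiply $A_k$ by $\frac54$, so there are $O(E)$ of them. An accepted clipped iteration doubles $\tau_k$, and has $\tau_k\le2\sqrt2R$ by \eqref{eq:clip} and \eqref{eq:budget}. So there are at most $m+O(E)$ of these. Altogether $K\le3m+O(E)=O(Q)$. The last assertion follows by minimizing over $r$.
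\end{proof}

\begin{remark}[Examples]
For $L=H_0+H_1\delta$ the bound is $O(R\sqrt{H_0/\varepsilon+H_1\log(32\Delta/\varepsilon)}+E)$. For $L=L_0+L_1s$ it is $O(\sqrt{L_0R^2/\varepsilon}+(L_1R\log(32\Delta/\varepsilon))^{2/3}+E)$. The algorithm is the same in both cases.
\end{remark}

\section{Oracle complexity under local smoothness}\label{sec:complexity}

We now take $g\equiv0$ and fix a profile $L$ and numbers $\varepsilon,R,\Delta>0$.

\begin{assumption}\label{ass:class}
The function $f:\R^n\to\R$ is convex and satisfies \eqref{eq:profile}. It has a minimizer $x^\star$ with $\|x^\star\|\le R$, and $f(0)-\min f\le\Delta$.
\end{assumption}

An oracle call returns $f(x)$ and $\nabla f(x)$. Let $\mathcal C$ be the least $N$ such that, in every dimension, some deterministic method returns a point with gap at most $\varepsilon$ after $N$ calls, for all $f$ as in Assumption~\ref{ass:class}. The method may know $L,R,\Delta,\varepsilon$ and may query arbitrary points.

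Let $\omega$ solve
\[
\omega''=L(\omega,\omega'),\qquad\omega(0)=\omega'(0)=0
\]
on a maximal interval, and set $\omega=\infty$ beyond it. By \eqref{eq:sub}, $\omega'$ cannot blow up while $\omega$ stays bounded. So $\omega$ is convex and increasing, and takes every positive value. Define
\[
I(r,\Delta)=r^2\int_\varepsilon^{\min\{\Delta,\omega(r)\}}\frac{L(\delta,\delta/r)}{\delta^2}\,d\delta,\qquad
\mathcal N(\Delta)=\inf_{r>0}\Bigl\{\frac{R^2}{r^2}+I(r,\Delta)\Bigr\},
\]
where the integral is zero if its upper limit is below $\varepsilon$. The function $I(\cdot,\Delta)$ is continuous and vanishes near $0$. It is nondecreasing because $L(\delta,s)/s$ is nonincreasing.

\subsection{Algorithmic overview}
Levels above $\omega(r)$ can be skipped in $R^2/r^2$ normalized gradient steps, by a classical argument of Nesterov \cite[\S3.2]{Nes}. We use these steps as a warm start.

\begin{algorithm}\label{alg2}
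For $N=1,2,4,\dots$ do the following, recording the best point seen and stopping if a gradient vanishes.
\begin{enumerate}[leftmargin=*]
\item Starting from $v^0=0$, let $v^{i+1}=v^i-\frac R{\sqrt N}\frac{\nabla f(v^i)}{\|\nabla f(v^i)\|}$. Let $\bar x$ be the best of $v^0,\dots,v^{N-1}$.
\item Run $N$ iterations of Algorithm~\ref{alg} from $\bar x$, with $\tau_0=R$ and $A_0=R/\|\nabla f(\bar x)\|$.
\end{enumerate}
\end{algorithm}

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:omega}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Under Assumption~\ref{ass:class}, $f(x)-\min f\le\omega(\|x-x^\star\|)$ for all $x$.
\item If $0<b\le\omega(r)$, then $\int_0^{b/r}d\sigma/L(b,\sigma)\le r$. In particular, $r^2L(b,b/r)\ge b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\delta(t)$ and $s(t)$ be the gap and the gradient norm at distance $t$ along a ray from $x^\star$. Fix $\eta>0$, and suppose that $t$ is the first time at which $\delta(t)\ge\omega(t+\eta)$ or $s(t)\ge\omega'(t+\eta)$. By monotonicity of $L$,
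\[
s(t)\le\int_0^tL(\delta,s)\le\omega'(t+\eta)-\omega'(\eta),\qquad\delta(t)\le\int_0^ts\le\omega(t+\eta)-\omega(\eta).
\]
This is a contradiction. Now let $\eta\to0$.

(ii) Let $t_b\le r$ satisfy $\omega(t_b)=b$. By convexity, $\omega'(t_b)\ge b/r$. On $[0,t_b]$ we have $\omega''/L(b,\omega')\le1$, and integration gives the claim.
\end{proof}

\subsection{Complexity results}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every profile $L$ and all $\varepsilon,R,\Delta>0$,
\[
c\,\mathcal N(\Delta/4000)-1\ \le\ \mathcal C\ \le\ C\bigl(1+\mathcal N(32\Delta)\bigr).
\]
The upper bound is attained by Algorithm~\ref{alg2}, whose only input is $R$.
\end{theorem}
\begin{proof}
The lower bound is proved in Appendix~\ref{app}. For the upper bound, fix $r>0$ and put $I=I(r,32\Delta)$. We may assume $r\le R$, since replacing a larger $r$ by $R$ increases $R^2/r^2+I$ by at most $1$. Round $N$ of Algorithm~\ref{alg2} uses $O(N)$ calls. So it suffices to show that this round succeeds once $N\ge C'(R^2/r^2+I)$, for a large absolute constant $C'\ge32^2$.

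Let $e^i=\nabla f(v^i)/\|\nabla f(v^i)\|$ and $t_i=\ip{e^i}{v^i-x^\star}\ge0$. Then
\[
\|v^{i+1}-x^\star\|^2=\|v^i-x^\star\|^2-\frac{2Rt_i}{\sqrt N}+\frac{R^2}N .
\]
Hence $\|\bar x-x^\star\|^2\le2R^2$, and $t_i\le R/\sqrt N\le r/32$ for some $i<N$. Convexity gives $f(v^i)\le f(x^\star+t_ie^i)$. By Lemma~\ref{lem:omega}(i) and convexity of $\omega$, the gap $\Delta'$ at $\bar x$ satisfies
\[
32\Delta'\le\min\{32\Delta,\omega(r)\}.
\]
We may assume $\Delta'>\varepsilon$. Since $A_0\Delta'\le R\|\bar x-x^\star\|\le\sqrt2R^2$, condition \eqref{eq:R} holds with $3R$ in place of $R$. By Theorem~\ref{thm:upper}, step~2 needs
\[
O\Bigl(\frac{R^2}{r^2}+I+\log\frac{9R\|\nabla f(\bar x)\|}\varepsilon\Bigr)
\]
iterations. To bound the logarithm, let $\nu=1+r^2L(16\Delta',\Delta'/r)/\Delta'$. As in \eqref{eq:sum}, $\nu\le1+32I$. Lemma~\ref{lem:ball}, with $\delta=\Delta'$, $\sigma=\Delta'/r$ and $d=r/(4\nu)$, gives $\|\nabla f(\bar x)\|\le8\nu\Delta'/r$. Lemma~\ref{lem:omega}(ii) gives $\log(\Delta'/\varepsilon)\le I$. So the logarithm is $O(R^2/r^2+I)$.
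\end{proof}

\begin{corollary}\label{cor:L0L1}
Let $L=L_0+L_1s$ with $L_0,L_1>0$, and let $\Delta\ge10^8\varepsilon$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\varepsilon\le L_0/L_1^2$, then $1+\mathcal C\asymp1+\sqrt{L_0R^2/\varepsilon}$.
\item If $\varepsilon\ge L_0/L_1^2$, then, with $q=\log(L_1^2\varepsilon/L_0)$,
\[
1+\mathcal C\asymp1+\min\left\{\Bigl(\frac{L_1R}{1+q}\Bigr)^2,\ \ \sqrt{\frac{L_0R^2}\varepsilon}+\min\Bigl\{L_1R,\ \bigl(L_1R\log\tfrac\Delta\varepsilon\bigr)^{2/3}\Bigr\}\right\}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Define $q$ as in (ii) in both cases, and put $t=L_1r$ and $\kappa=L_1R$. Then $\omega(r)=\varepsilon e^{-q}(e^t-1-t)$. Let $\tilde\Delta\in\{\Delta/4000,32\Delta\}$, so that $\Lambda:=\log(\tilde\Delta/\varepsilon)\asymp\log(\Delta/\varepsilon)$. With $D=\min\{\tilde\Delta,\omega(r)\}$,
\[
I(r,\tilde\Delta)=t^2e^{-q}[1-\varepsilon/D]_++t\,[\log(D/\varepsilon)]_+ .
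\]

(i) Here $q\le0$. The second term is at most $t^2+t|q|=O(1+t^2e^{-q})$, so $\mathcal N(\tilde\Delta)=O(1+\kappa e^{-q/2})$. Conversely, $I\ge\frac12t^2e^{-q}$ once $t^2\ge4e^q$. So $\mathcal N(\tilde\Delta)$ is at least a constant times $\min\{\kappa^2e^{-q},\kappa e^{-q/2}\}$. Finally, $\kappa e^{-q/2}=\sqrt{L_0R^2/\varepsilon}$.

(ii) Here $I=0$ for $t\le\max\{1,q\}$. Also $I\le t^2e^{-q}+t\min\{\Lambda,t\}$ for all $t$. For $t\ge4(1+q)$ the reverse inequality holds up to a constant, because $\log(\omega(r)/\varepsilon)\ge t/2-q\ge t/4$. Hence
\[
\mathcal N(\tilde\Delta)\asymp\min\Bigl\{\frac{\kappa^2}{(1+q)^2},\ \inf_{t>0}\Bigl(\frac{\kappa^2}{t^2}+t^2e^{-q}+t\min\{\Lambda,t\}\Bigr)\Bigr\}.
\]
The infimum is of order $\kappa e^{-q/2}+\min\{\kappa,(\kappa\Lambda)^{2/3}\}$.
\end{proof}

\section{Conclusions}\label{sec:concl}
We determined the deterministic oracle complexity of convex minimization for every smoothness profile, and showed that not knowing the profile costs only constant factors. Several questions remain. We use $R$ to skip the levels above $\omega(r)$, and do not know whether this can be avoided at constant cost. We also do not know whether the same bounds hold without function values, or whether the lower bound extends to randomized methods. Superlinear dependence on the gradient norm is not covered, except through the bound it induces in terms of the gap. Neither is the three-term primal-dual setting of \cite[\S3]{LTSP}.

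\appendix
\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{app}

We construct a zero-chain \cite{NY,CDHS}, that is, a function whose gradient reveals one new coordinate per query. The difficulty is that \eqref{eq:profile} must hold everywhere, including where the gap or the gradient is much smaller than at the queries. We first build a chain for a single level. We then join the chains so that the levels can only be solved in order.

Write $\mathrm D^2F(x)=\limsup_{e\to0}\|e\|^{-2}\bigl(F(x+e)+F(x-e)-2F(x)\bigr)$. A finite convex function with $\mathrm D^2F<\infty$ everywhere is differentiable, and hence continuously differentiable.

\begin{lemma}\label{lem:semi}
If $F:\R^m\to\R$ is convex, $M$ is continuous and $\mathrm D^2F\le M$, then $\lip\nabla F\le M$.
\end{lemma}
\begin{proof}
Take an open ball on which $M<\bar M$, and let $G=\frac{\bar M}2\|\cdot\|^2-F$. At each point of the ball, all sufficiently small second differences of $G$ are positive. So on a segment, $G$ minus an affine function has no interior maximum, which means that $G$ is convex. The mollifications of $F$ therefore have Hessians between $0$ and $\bar M\,\mathrm{Id}$ on smaller balls. In the limit, $\nabla F$ is $\bar M$-Lipschitz there.
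\end{proof}

Fix $r>0$. For $0<b\le\omega(r)$ and $s=b/r$, we need a convex $C^2$ ramp $\chi$ with
\begin{equation}\label{eq:ramp}
\chi=0\text{ on }(-\infty,0],\qquad\chi'=1\text{ on }[b,\infty),\qquad\chi''\le\frac3{s^2}L\bigl(b,s\min\{\chi',1-\chi'\}\bigr).
\end{equation}
Let $\zeta_0(p)=3s^{-2}L(b,s\min\{p,1-p\})$. Lemma~\ref{lem:omega}(ii) gives $\int_0^1dp/\zeta_0\le2b/3$. So there is a continuous $\zeta\le\zeta_0$, positive on $(0,1)$ and zero at both ends, with $\int_0^1dp/\zeta\le b$. Let $\chi'$ be the inverse of $p\mapsto\int_0^p1/\zeta$, extended by $0$ and $1$. Then $\chi''=\zeta(\chi')$, and \eqref{eq:ramp} holds. Note that $v-b\le\chi(v)\le[v]_+$.

\begin{lemma}[One level]\label{lem:block}
Let $0<b\le\omega(r)$, $s=b/r$, and let $m$ be an integer with $1\le m\le r^2L(b,s)/b$. There is a convex $F:\R^m\to\R_+$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\|\nabla F\|\le3s$ and $\lip\nabla F\le162\,L(2F,\|\nabla F\|)$;
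\item $F(0)\le5b$ and $F(-8r\mathbf 1)=0$;
\item if $1\le k\le m$ and $u_i=0$ for all $i\ge k$, then $F(u)\ge3b$ and $\partial_iF(u)=0$ for all $i>k$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a chain whose curvature is proportional to its gradient.}
Let $\mu=s/L(b,s)$, so that $m\mu\le r$. For $i<m$ put $(Pu)_i=2u_i-u_{i+1}$ and $c_i=2^{-i}$. Put $(Pu)_m=u_m$ and $c_m=2^{1-m}$. Define
\[
h(u)=\mu\log\sum_{i=1}^mc_i\,e^{(Pu)_i/\mu}.
\]
Since $\sum c_i=1$ and $P\mathbf 1=\mathbf 1$, we have $h(t\mathbf 1)=t$. Moreover $\nabla h=P^\top p$, where $p$ is the probability vector proportional to the terms of the sum. With $p_0=0$, this reads
\[
\partial_ih=2p_i-p_{i-1}\quad(i<m),\qquad\partial_mh=p_m-p_{m-1}.
\]
By induction on $i$, $\max_ip_i\le2\|\nabla h\|$. Since $\|P\|\le3$ and $\nabla^2h\preceq\mu^{-1}P^\top\mathrm{diag}(p)P$,
\begin{equation}\label{eq:h}
\|\nabla h\|\le3,\qquad\|\nabla^2h\|\le18\|\nabla h\|/\mu .
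\end{equation}
If $u$ is as in (iii), then $(Pu)_i=0$ for $i\ge k$. So these $p_i$ are proportional to $c_i$, which gives $\partial_ih(u)=0$ for $i>k$. Also $h(u)\ge\mu\log c_k\ge-m\mu\ge-r$.

\smallskip\emph{Step 2: placing the chain at level $b$.}
Let $S=b+\chi(sh+4b)$ and $v=\|\nabla S\|=s\chi'\|\nabla h\|\le3s$. By \eqref{eq:ramp}, \eqref{eq:h} and \eqref{eq:sub},
\[
\|\nabla^2S\|\le18\,\frac vs\,L(b,s)+3\|\nabla h\|^2L(b,s\chi')\le(54+27)\,L(b,v).
\]
So $\nabla S$ is globally Lipschitz, and $\|\nabla^2S\|\le81L(S,\|\nabla S\|)$ because $S\ge b$. Clearly $S(0)\le5b$. At a point $u$ as in (iii), the argument of $\chi$ is at least $3b$. Hence $S(u)\ge3b$, and near $u$ the function $S$ equals $sh$ plus a constant that is at most $5b$.

\smallskip\emph{Step 3: descending to level zero.}
Let $\omega(t_b)=b$, so $t_b\le r$. Let $\hat\omega$ equal $\omega$ on $[0,t_b]$ and continue it as a $C^2$ function with constant second derivative. Then $\hat\omega''$ is bounded and nondecreasing, and $\hat\omega''\le L(\hat\omega,\hat\omega')$. Put $u^\star=-8r\mathbf 1$ and $W(u)=\hat\omega(\|u-u^\star\|)$. Since $\hat\omega'(t)/t\le\hat\omega''(t)$, the gradient of $W$ is globally Lipschitz and $\|\nabla^2W\|\le L(W,\|\nabla W\|)$.

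The ratio $\hat\omega(t)/t^2$ is nondecreasing, so $\hat\omega(t)\ge b(t/r)^2$ for $t\ge r$. It follows that
\begin{equation}\label{eq:bowl}
\hat\omega(t)\ge3st-3b\qquad\text{for all }t\ge0 .
\end{equation}
Let $F$ be the convex envelope of $\min\{S,W\}$:
\[
F(u)=\inf\bigl\{\alpha S(w)+(1-\alpha)W(w'):\ \alpha\in[0,1],\ \alpha w+(1-\alpha)w'=u\bigr\}.
\]
Then $0\le F\le\min\{S,W\}$. This gives (ii), and shows that $F$ is $3s$-Lipschitz.

Let $u$ be as in (iii). The tangent of $S$ at $u$ has slope at most $3s$, and its value at $u^\star$ is at most $sh(u^\star)+5b=-3b$. By \eqref{eq:bowl} it lies below $W$, and therefore below $F$. So $F$ and $S$ have the same value and gradient at $u$, which proves (iii).

\smallskip\emph{Step 4: smoothness of the envelope.}
We adapt the usual argument for convex envelopes \cite{KK}. Fix $u$ and $\xi\in\partial F(u)$, and let $l=F(u)+\ip\xi{\cdot-u}$, which lies below $S$ and $W$. Take a decomposition of $u$ that is optimal up to $\eta>0$. One of its two weights, say $\beta$, is at least $\frac12$. Let $G\in\{S,W\}$ and $w$ be the corresponding function and point. Then
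\[
G(w)\le2F(u)+2\eta\qquad\text{and}\qquad G(w)-l(w)\le2\eta .
\]
Since $G-l\ge0$ has a globally Lipschitz gradient, $\nabla G(w)\to\xi$ as $\eta\to0$. Moving only the point $w$, by $\pm e/\beta$, gives
\[
F(u+e)+F(u-e)-2F(u)\le2\eta+2\|e\|^2\sup_{B(w,2\|e\|)}\|\nabla^2G\| .
\]
On this ball, $G\le2F(u)+o(1)$ and $\|\nabla G\|\le\|\xi\|+o(1)$, uniformly as $\eta,e\to0$. Letting $\eta\to0$ and then $e\to0$ gives $\mathrm D^2F(u)\le162L(2F(u),\|\xi\|)$. Lemma~\ref{lem:semi} now yields (i).
\end{proof}

\begin{lemma}[All levels]\label{lem:all}
Let $N$ be an integer with $1\le N\le I(r,\Delta/4000)/30$. There is a convex $f:\R^N\to\R_+$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\lip\nabla f\le400\,L(2f,\|\nabla f\|)$;
\item $f(0)\le\Delta/400$ and $f(-8r\mathbf 1)=0$;
\item if $1\le k\le N$ and $x_i=0$ for all $i\ge k$, then $f(x)>\varepsilon$ and $\partial_if(x)=0$ for all $i>k$.
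\end{enumerate}
\end{lemma}
\begin{proof}
Let $b_1=\min\{\Delta/4000,\omega(r)\}$, $b_j=16^{1-j}b_1$ and $s_j=b_j/r$, keeping the indices with $b_j>\varepsilon$. The numbers $n_j=r^2L(b_j,s_j)/b_j$ are at least $1$ by Lemma~\ref{lem:omega}(ii). The interval $[b_j/16,b_j]$ contributes at most $15n_j$ to $I(r,\Delta/4000)$, so $\sum_j\lfloor n_j\rfloor\ge\frac12\sum_jn_j\ge N$. We can therefore split the coordinates into consecutive blocks $x^1,\dots,x^J$, with block $j$ of size at most $n_j$.

Let $F_j(x^j)$ be given by Lemma~\ref{lem:block} at level $b_j$, and let $\chi_j$ be the ramp for that level. Define $f=f_1$ by
\[
f_{J+1}=0,\qquad f_j=F_j+f_{j+1}+\chi_j(F_j-f_{j+1}-b_j).
\]
The map $(v,w)\mapsto v+w+\chi_j(v-w-b_j)$ is convex and nondecreasing in each argument. So each $f_j$ is convex, and $f\ge F_j\ge0$. Clearly $f(-8r\mathbf 1)=0$. Since $f_j\le\max\{F_j+f_{j+1},2F_j-b_j\}$, backward induction gives $f_j(0)\le9b_j$. This proves (ii).

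At a point $x$, let $p_j$ and $\chi_j''$ denote the first two derivatives of $\chi_j$ at $F_j-f_{j+1}-b_j$, and put $\pi_j=\prod_{i<j}(1-p_i)$. Block $j$ of $\nabla f$ equals $\pi_j(1+p_j)\nabla F_j$, and the blocks after $j$ form $\pi_{j+1}\nabla f_{j+1}$.

For (iii), let coordinate $k$ lie in block $j$. Then $F_j\ge3b_j$ and $f_{j+1}=f_{j+1}(0)\le b_j$. So $p_j=1$, and all later blocks of $\nabla f$ vanish. Lemma~\ref{lem:block}(iii) handles block $j$, and $f\ge3b_j>\varepsilon$.

For (i), write $\hat L=L(2f(x),\|\nabla f(x)\|)$. Expanding the recursion to second order gives
\begin{multline*}
f(x+e)+f(x-e)-2f(x)\le\sum_j\pi_j(1+p_j)\lip\nabla F_j\,\|e^j\|^2\\
+\sum_j2\pi_j\chi_j''\,\|\nabla F_j\|^2\|e^j\|^2+\sum_j2\pi_j\chi_j''\,\ip{\nabla f_{j+1}}e^2+o(\|e\|^2).
\end{multline*}
By Lemma~\ref{lem:block}(i) and \eqref{eq:sub} with $c=\pi_j(1+p_j)\le2$, the first sum is at most $324\hat L\|e\|^2$.

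In the other two sums, $\chi_j''\ne0$ implies $b_j\le F_j\le f$. In the second, use \eqref{eq:ramp} and \eqref{eq:sub} with $c=\pi_j\|\nabla F_j\|/s_j\le3$. The $j$-th term is at most $18cL(b_j,s_j)\|e^j\|^2\le54\hat L\|e^j\|^2$.

For the third sum, let $\gamma=\|\nabla f_{j+1}\|$. Block $i>j$ of $\nabla f_{j+1}$ has norm at most $6s_i$. So $\gamma\le s_j$, and that block has norm at most $\sqrt{6\gamma s_i}=\sqrt{6\gamma s_j}\,4^{j-i}$. With $\rho_j=\sum_{i>j}4^{j-i}\|e^i\|$, the $j$-th term is at most
\[
36\,\frac{\pi_j\gamma}{s_j}\,L\bigl(b_j,(1-p_j)s_j\bigr)\rho_j^2\le36\,L(b_j,\pi_{j+1}\gamma)\,\rho_j^2\le36\hat L\rho_j^2 .
\]
Young's convolution inequality gives $\sum_j\rho_j^2\le\|e\|^2/9$. Altogether $\mathrm D^2f\le(324+54+4)\hat L$, and Lemma~\ref{lem:semi} proves (i).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
If $I(\cdot,\Delta/4000)\equiv0$, then $\mathcal N(\Delta/4000)=0$ and there is nothing to prove. Otherwise, by continuity there is $r$ with $R^2/r^2=I(r,\Delta/4000)$. This common value is at least $\frac12\mathcal N(\Delta/4000)$. Let $N=\lfloor R^2/(3200r)^2\rfloor$. It suffices to show $\mathcal C\ge N$, and we may assume $N\ge1$.

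Take $f$ from Lemma~\ref{lem:all} and put $\hat f(x)=400f(x/400)$. Then $\hat f$ has profile $L$, satisfies $\hat f(0)\le\Delta$, and vanishes at a point of norm $3200r\sqrt N\le R$. It also retains property (iii). For any orthonormal $q_1,\dots,q_N\in\R^{2N}$, the function
\[
x\mapsto\hat f\bigl(\ip{q_1}x,\dots,\ip{q_N}x\bigr)
\]
satisfies Assumption~\ref{ass:class}.

Consider a deterministic method that makes $N-1$ queries, and regard its output as an $N$-th point. After it produces its $k$-th point, choose a unit vector $q_k$ orthogonal to $q_1,\dots,q_{k-1}$ and to the first $k$ points. These are at most $2N-1$ conditions. The $k$-th point is then orthogonal to $q_k,\dots,q_N$. By (iii), the oracle's answer there depends only on $q_1,\dots,q_k$, so the construction is consistent. By (iii) again, the output has gap greater than $\varepsilon$. Hence $\mathcal C\ge N$.
\end{proof}

\end{document}
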